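\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\bp}{\bar\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\Lop}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{\mathsf T}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks[2]
\title[Pointwise constant real bisectional curvature]{Complete Hermitian manifolds with pointwise constant real bisectional curvature}
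\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Confirming a conjecture of Yang--Zheng, Tang recently showed that a compact Hermitian manifold with constant real bisectional curvature is Chern flat and has parallel torsion. We extend this theorem to complete manifolds whose torsion grows sublinearly; it fails for linear growth. If the real bisectional curvature is only pointwise constant, exactly one further manifold occurs up to scaling, namely $\C^n$ with an explicit metric conformal to the Fubini--Study metric. We also determine, with no global assumption, all metrics whose real bisectional curvature is pointwise constant and not identically zero. The proofs rest on a pointwise quadratic identity for the Chern curvature and on an interior curvature estimate.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M^n,h)$ be a connected Hermitian manifold with $n\ge2$. Write $\nabla$ for its Chern connection, and $T$, $R$, $H_h$ for the torsion, curvature and holomorphic sectional curvature. It was long conjectured that, for compact $M$, the equation $H_h\equiv c$ forces $h$ to be K\"ahler when $c\ne0$ and Chern flat when $c=0$. The first half has now been established by Wang--Zheng \cite{WZ}, after work of Qin--Tian \cite{QT}. The second half holds for $n\le3$ (see Chen--Zheng \cite{CZ}) and fails for every $n\ge7$ \cite{QT}. On $\C^n$, Chen--Chen--Nie \cite{CCN} had already found complete nonflat metrics with $H_h\equiv0$.

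Flatness in all dimensions thus needs a stronger hypothesis. A natural one involves the real bisectional curvature of Yang--Zheng \cite{YZ},
\[
 B_h(e,a)=\frac{\sum_{i,j}R_{i\bar ij\bar j}a_ia_j}{\sum_ia_i^2},
\]
where $e$ is a unitary frame and $0\ne a\in\mathbb R_{\ge0}^n$. We call $B_h$ \emph{pointwise constant}, and write $B_h=c$, if it equals a function $c$ on $M$. Yang--Zheng conjectured that compact manifolds with constant $B_h$ are Chern flat, and they excluded positive constants. The zero case was treated by Zhou--Zheng \cite{ZZ} for threefolds and by Broder--Tang \cite{BT} in the Fujiki class. Tang settled the conjecture.

\begin{theorem}[Tang {\cite[Theorem 1.4]{Tang}}]\label{thm:Tang}
If $M$ is compact and $B_h$ equals a constant $c$, then $c=0$, $R\equiv0$ and $\nabla T\equiv0$.
\end{theorem}

Tang's proof uses compactness through the Aubin--Yau theorem, Stokes' theorem and the strong maximum principle. Our main result replaces compactness by completeness and a growth condition, and it allows $c$ to be a function. We say that the torsion has \emph{sublinear growth} if
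\begin{equation}\label{eq:growth}
 \liminf_{\rho\to\infty}\ \frac1\rho\sup_{B(o,\rho)}|T|=0
\end{equation}
for one, and hence every, point $o$. For $\eps=\pm1$, consider the metric
\begin{equation}\label{eq:model}
 h_\eps=|dz|^2-\eps\frac{|\sum_i\bar z_i\,dz_i|^2}{1+\eps|z|^2}
 \qquad\text{on }\{z\in\C^n:1+\eps|z|^2>0\}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $(M^n,h)$, $n\ge2$, be a complete Hermitian manifold whose torsion has sublinear growth. If $B_h=c$ is pointwise constant, then one of the following holds.
\begin{enumerate}
 \item $c\equiv0$, $R\equiv0$ and $\nabla T\equiv0$. Hence the universal cover is a complex Lie group with a left-invariant metric.
 \item $(M,h)$ is holomorphically isometric to $(\C^n,\lambda h_1)$ for a constant $\lambda>0$, and $c=\lambda^{-1}(1+|z|^2)^{-1}$.
\end{enumerate}
In particular, \textup{(1)} holds whenever $c$ is constant.
\end{theorem}

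The growth condition is sharp for this conclusion, and completeness cannot be dropped; see Remark~\ref{rem:sharp}. Case (2) does occur. Like the examples in \cite{CCN}, the metrics \eqref{eq:model} are conformal to complex space forms. Our second result says that they give all local solutions with $c\not\equiv0$. It needs no condition on the torsion.

\begin{theorem}\label{thm:nonzero}
Let $(M^n,h)$, $n\ge2$, be any Hermitian manifold with pointwise constant $B_h=c\not\equiv0$. Then $c$ vanishes nowhere. If $\eps$ is its sign, then $|c|h$ is a K\"ahler metric of constant holomorphic sectional curvature $2\eps$, and in suitable local coordinates
\begin{equation}\label{eq:local}
 h=|\psi|^2h_\eps,\qquad c=\frac{\eps}{|\psi|^2(1+\eps|z|^2)},
\end{equation}
where $\psi$ is holomorphic and nowhere zero. In particular, $c$ is not constant. Conversely, every metric \eqref{eq:local} has $B_h=c$. If $h$ is complete, then $(M,h)$ is holomorphically isometric to $(\C^n,\lambda h_1)$ for some $\lambda>0$.
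\end{theorem}

For $c\equiv0$ there are nonflat local solutions, but their curvature is very restricted. Let $\eta$ be the torsion one-form, defined by $\partial\omega^{n-1}=-\eta\wedge\omega^{n-1}$.

\begin{theorem}\label{thm:zero}
Let $(M^n,h)$ be any Hermitian manifold with $B_h\equiv0$. At each point, $R$ is a sum of tensors supported on mutually orthogonal complex two-planes, and
\[
 |R|=|\bp\eta|.
\]
Consequently $R\equiv0$ if $h$ is balanced, or if $h$ is complete with at most quadratic volume growth.
\end{theorem}

The starting point is that the hypothesis and the second Bianchi identity determine all antiholomorphic derivatives of one component of $R$. The compatibility condition of the resulting system contains neither torsion nor derivatives: it is a quadratic equation for the curvature at a point. Where $c\ne0$, its traces force $|c|h$ to be K\"ahler. When $c\equiv0$, it splits $R$ into two-dimensional blocks. We exclude degenerate blocks by Liouville's theorem along flat entire curves. For the remaining blocks, a maximum principle gives
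\[
 |R|(o)\le C(n)\Bigl(\frac1{\rho^2}+\frac1\rho\sup_{B(o,\rho)}|T|\Bigr),
\]
and Theorem~\ref{thm:main} follows. Theorem~\ref{thm:Tang} is not used.

Section~\ref{sec:prelim} derives the quadratic identity. Theorem~\ref{thm:nonzero} is proved in Section~\ref{sec:nonzero}, and Theorems~\ref{thm:zero} and~\ref{thm:main} in Section~\ref{sec:zero}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Chern connection}
We use the normalizations of $T$ and $R$ in \cite{Tang}. We work in unitary frames of $V=T^{1,0}M$ and sum over repeated indices. Barred lower indices are written as upper indices:
\[
 R_{ij}^{ab}=R_{i\bar aj\bar b},\qquad \nabla^a=\nabla_{\bar e_a},\qquad
 \bar T_p^{ab}=\overline{T_{ab}^p}.
\]
Thus $R$ is the Hermitian endomorphism $e_i\otimes e_j\mapsto R_{ij}^{ab}e_a\otimes e_b$ of $V\otimes V$, and $\eta_i=T_{pi}^p$. The symbol $\Alt_{ij}$ subtracts from an expression the same expression with $i,j$ interchanged; $\Alt^{ab}$ is similar. For a tensor $X$ with two lower indices and any number of upper ones, put
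\[
 (\D X)_{ijk}=\nabla_iX_{jk}-\nabla_jX_{ik}+T_{ij}^pX_{pk}.
\]
The Bianchi and Ricci identities are
\begin{equation}\label{eq:Bianchi}
 \nabla^aT_{ij}^b=-\Alt_{ij}R_{ij}^{ab},\qquad \D R=0,\qquad
 (\nabla_i\nabla^a-\nabla^a\nabla_i)v^b=R_{ip}^{ab}v^p.
\end{equation}
The pluriclosed condition $\partial\bp\omega=0$ reads
\begin{equation}\label{eq:skt}
 \nabla_i\bar T_j^{ab}-\nabla_j\bar T_i^{ab}+T_{ij}^p\bar T_p^{ab}=0.
\end{equation}

Let $P$ interchange the factors of $V\otimes V$, and let $\Pi^\pm=(1\pm P)/2$ be the projections onto $S^2V$ and $\Lambda^2V$. For an endomorphism $f$ of $V$, set
\[
 f^\pm=1\otimes f\pm f\otimes1.
\]
Then $f^+$ preserves $S^2V$ and $\Lambda^2V$, while $f^-$ interchanges them. The symbols $\lesssim$, $\gtrsim$ and $O(\cdot)$ hide positive constants depending only on $n$.

\subsection{Pointwise constant real bisectional curvature}
By polarization (\cite[\S3]{YZ}, \cite[Lemma 2.1]{Tang}), the equation $B_h=c$ at a point is equivalent to $R+PRP=2cP$. This says that
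\begin{equation}\label{eq:polar}
 R=cP+A+A^*,\qquad A:S^2V\to\Lambda^2V,
\end{equation}
where $A$ is extended by zero on $\Lambda^2V$. As observed in \cite[Lemma 3.1]{Tang}, a contraction and the first Bianchi identity give
\[
 nc\,\omega=\Ric^{(1)}+\frac{\ii}2(\bp\eta-\partial\bar\eta),
\]
where $\Ric^{(1)}$ is the closed form with coefficients $R_{ip}^{ap}$. This computation is pointwise. Hence $c$ is smooth and $\partial\bp(c\omega)=0$.

On an open set where $c$ has sign $\eps=\pm1$, we replace $h$ by $g=|c|h$ and put $\varphi=-\ii\partial\bp\log|c|$. If $c\equiv0$, we put $g=h$, $\eps=0$ and $\varphi=0$. In both cases, after rescaling $A$, the metric $g$ satisfies
\begin{equation}\label{eq:normal}
 R=\eps P+A+A^*+\varphi\otimes1,\qquad d\varphi=0,\qquad \eps\,\partial\bp\omega_g=0.
\end{equation}
Until the end of Section~\ref{sub:local}, all tensors refer to $g$.

Define an endomorphism $\sigma$ of $V$ by $\sigma_j^b=A_{pj}^{pb}$, and let $r=\sigma^*$. The symmetries of $A$ give $\tr\sigma=0$ and
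\begin{equation}\label{eq:traces}
\begin{gathered}
 A_{pj}^{pb}=A_{jp}^{pb}=-A_{pj}^{bp}=-A_{jp}^{bp}=\sigma_j^b,\\
 (A^*)_{pj}^{pb}=(A^*)_{pj}^{bp}=-(A^*)_{jp}^{pb}=-(A^*)_{jp}^{bp}=r_j^b.
\end{gathered}
\end{equation}

\subsection{A quadratic identity for the curvature}
\begin{proposition}\label{prop:quad}
Assume \eqref{eq:normal}. Put $U=A-\eps\Pi^-$, $Y=A^*+\eps\Pi^+$ and
\[
 E_{ijk}^{abd}=Y_{ik}^{ap}U_{jp}^{bd}-U_{ik}^{ap}Y_{jp}^{bd}.
\]
Then $\D U=\D Y=0$, and
\begin{equation}\label{eq:quad}
 \Alt_{ij}\Alt^{ab}E_{ijk}^{abd}=0.
\end{equation}
\end{proposition}
\begin{proof}
Let $S=U+Y=R-\varphi\otimes1$. Since $\varphi$ is closed, $\D S=0$. The skew and symmetric parts in the upper indices give $\D U=\D Y=0$. Now conjugate $\D S=0$ and symmetrize in the lower indices. As $S\Pi^+=U+\eps$, the result is
\begin{equation}\label{eq:barU}
 \Alt^{ab}\nabla^aU_{jk}^{bd}=-\bar T_p^{ab}U_{jk}^{pd}-\eps\bar T_j^{ab}\delta_k^d.
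\end{equation}
We apply $\D$ to both sides.

For the left side, differentiate $\D U=0$ by $\nabla^a$ and use \eqref{eq:Bianchi}. The term $\varphi\otimes1$ does not contribute to the commutator, because $U$ has as many upper as lower indices. The commutator term $\Alt_{ij}S_{ij}^{ap}U_{pk}^{bd}$ cancels against the $S$-part of $(\nabla^aT_{ij}^p)U_{pk}^{bd}$. What remains is
\[
 (\D\nabla^aU^{bd})_{ijk}=\Alt_{ij}\bigl(-S_{ik}^{ap}U_{jp}^{bd}+S_{ip}^{ad}U_{jk}^{bp}
 +S_{ip}^{ab}U_{jk}^{pd}+\varphi_i^aU_{jk}^{bd}\bigr).
\]
On the right side of \eqref{eq:barU}, the last term is killed by $\D$, by \eqref{eq:skt}. Since $\D U=0$ and $\nabla_i\bar T_p^{ab}=-\Alt^{ab}R_{ip}^{ab}$, the other term gives
\[
 \Alt_{ij}\Alt^{ab}\bigl(S_{ip}^{ab}U_{jk}^{pd}+\varphi_i^aU_{jk}^{bd}\bigr).
\]
Compare the two sides, and interchange $(i,a)$ with $(j,b)$ in the term $S_{ip}^{ad}U_{jk}^{bp}$. We obtain
\[
 \Alt_{ij}\Alt^{ab}\bigl(S_{ik}^{ap}U_{jp}^{bd}-U_{ik}^{ap}S_{jp}^{bd}\bigr)=0.
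\]
The terms quadratic in $U$ cancel, which leaves \eqref{eq:quad}.
\end{proof}

On $V^{\otimes3}$, subscripts will indicate the factors on which an operator acts.

\begin{lemma}\label{lem:conseq}
Under \eqref{eq:normal},
\begin{align}
 (A+\eps\Pi^-)_{23}A^*_{13}&=0&&\text{on }\Lambda^3V,\label{eq:cyc}\\
 AA^*=Ar^-+\eps r^+&=\sigma^-A^*+\eps\sigma^+&&\text{on }\Lambda^2V,\label{eq:I}\\
 A^*\bigl(\sigma^++(n-1)\eps\bigr)&=-\eps\sigma^-&&\text{on }\Lambda^2V,\label{eq:II}\\
 2A^*A&=r^-A+A^*\sigma^-+\eps(\sigma+r)^+&&\text{on }S^2V.\label{eq:III}
\end{align}
\end{lemma}
\begin{proof}
Equation \eqref{eq:quad} says that $\Pi^-_{12}(U_{23}Y_{13}-Y_{23}U_{13})\Pi^-_{12}=0$. Let $\xi\in\Lambda^3V$ and $x=A^*_{13}\xi$. Then $Y_{13}\xi=x$, $U_{13}\xi=-\eps\xi$ and $Y_{23}\xi=-P_{12}x$. Hence
\[
 \Pi^-_{12}(A+\eps\Pi^-+\eps P)_{23}\,x=0.
\]
The tensor $P_{23}x$ is symmetric in the first two factors. So $(A+\eps\Pi^-)_{23}x$ is symmetric in the first two factors and skew in the last two, and therefore vanishes. This is \eqref{eq:cyc}. In indices, the cyclic sum over $i,j,k$ of $(A^*)_{ik}^{ap}(A+\eps\Pi^-)_{jp}^{bd}$ is zero. Contracting $j$ with $a$ gives the first equality in \eqref{eq:I}, and taking adjoints gives the second.

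For the other two identities, define endomorphisms of $V\otimes V$ by
\[
 X_{ij}^{ad}=E_{ijq}^{aqd},\qquad \tilde X_{ij}^{ad}=E_{qji}^{aqd},\qquad
 Z_{ij}^{ad}=(A^*)_{iq}^{ap}A_{jp}^{qd}.
\]
Expanding with \eqref{eq:traces}, we find
\begin{align*}
 X&=Z+PZP+\tfrac\eps2(\sigma-r)^++\tfrac{\eps^2}2(n-P),\\
 \tilde X&=-Z+PZP+\tfrac\eps2(\sigma+r)^+.
\end{align*}
Contracting $k$ with $b$ in \eqref{eq:quad} gives $\Alt_{ij}(X_{ij}^{ad}-E_{ijq}^{qad})=0$, where
\[
 E_{ijq}^{qad}=\bigl(\tfrac{n+1}2\eps-r\bigr)_i^p\,U_{jp}^{ad}
 -\bigl(\sigma+\tfrac{n-1}2\eps\bigr)_i^p\,Y_{jp}^{ad}.
\]
Take the part symmetric in $a,d$. The operator $X$ commutes with $P$, so it does not contribute. Thus $Y(1\otimes\sigma+\frac{n-1}2\eps)=0$ on $\Lambda^2V$, which is \eqref{eq:II}.

Finally, put $\hat\sigma=1\otimes\sigma-\frac{n-1}2\eps$ and $\hat r=1\otimes r+\frac{n+1}2\eps$. Contracting $j$ with $b$ in \eqref{eq:quad} gives
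\[
 (\hat\sigma Y-\hat rU)-\tilde XP-(UY-YU)+(U\hat r-Y\hat\sigma)=0.
\]
The component of this equation from $S^2V$ to $S^2V$ is \eqref{eq:III}.
\end{proof}

\section{Nonzero real bisectional curvature}\label{sec:nonzero}

\subsection{The local classification}\label{sub:local}
\begin{lemma}\label{lem:skew}
If \eqref{eq:normal} holds with $\eps=\pm1$, then $\sigma+r=0$.
\end{lemma}
\begin{proof}
Replacing $A$ by $\eps A$, we may assume that \eqref{eq:I}--\eqref{eq:III} hold with $\eps=1$. Let $\sigma v=\mu v$ with $|v|=1$. Then $\sigma^-(v\otimes v)=0$, so \eqref{eq:III} gives $|A(v\otimes v)|^2=2\Rea\mu$. Since $\tr\sigma=0$, all eigenvalues of $\sigma$ are purely imaginary.

Let $\ii a$ and $\ii b$ be any two of them, counted with multiplicity. There are orthonormal vectors with $\sigma e_1=\ii ae_1$ and $\sigma e_2=\ii be_2+xe_1$. Let $\beta$ be a unit multiple of $e_1\wedge e_2$. Then
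\[
 \sigma^+\beta=\ii(a+b)\beta,\qquad(\sigma^-)^2\beta=-(a-b)^2\beta,\qquad
 |\sigma^-\beta|^2=(a-b)^2+2|x|^2.
\]
By \eqref{eq:II} and \eqref{eq:I},
\[
 A^*\beta=\frac{-\sigma^-\beta}{n-1+\ii(a+b)},\qquad
 |A^*\beta|^2=\frac{(a-b)^2}{n-1+\ii(a+b)}+\ii(a+b).
\]
The imaginary part of the second equation gives
\begin{equation}\label{eq:ab}
 (a+b)\bigl((n-1)^2+4ab\bigr)=0.
\end{equation}
When $a+b=0$, comparing the two equations gives
\begin{equation}\label{eq:x}
 2|x|^2=(n-2)(a-b)^2.
\end{equation}

If $n=2$, then $a+b=0$ and $x=0$, so $\sigma$ is skew-Hermitian. If $n\ge3$, some pair has $ab\ge0$, and \eqref{eq:ab} forces $a=b=0$. Pairing this zero eigenvalue with each of the others shows that $\sigma$ is nilpotent. By \eqref{eq:x}, it vanishes on every invariant two-plane. Hence $\sigma=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonzero}, local part]
Work on a component $\Omega$ of $\{c\ne0\}$. The first Ricci form of $g$ has coefficients $\eps-\sigma-r+n\varphi$. By Lemma~\ref{lem:skew}, it equals $\eps\omega_g+n\varphi$. Therefore $d\omega_g=0$.

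The K\"ahler symmetries $R=RP=PR$ now give $A+A^*=\varphi^-/2$. Taking a trace, $4\sigma=n\varphi-\tr\varphi$. So $\sigma$ is both Hermitian and skew-Hermitian. It follows that $\varphi$ is scalar and $A=0$, and then $R=RP$ gives $\varphi=\eps\omega_g$. We have shown that
\begin{equation}\label{eq:spaceform}
 R^g=\eps(1+P),\qquad \ii\partial\bp\log|c|=-\eps\omega_g.
\end{equation}
Since $|c|h$ is K\"ahler, $(n-1)\partial\log|c|$ is the torsion one-form of $h$, which is smooth on $M$. Hence $c$ cannot tend to zero along a path of finite length in a compact subset of $M$, and $\Omega=M$.

Put $\|Z\|^2=|Z_0|^2+\eps\sum_{i\ge1}|Z_i|^2$ on $\C^{n+1}$. By \eqref{eq:spaceform}, the universal cover $\tilde M$ has a developing map $\delta$ into $\mathbb{CP}^n$ or the ball. It is a local holomorphic isometry from $g$ to $\eps\ii\partial\bp\log\|Z\|^2$. The second equation in \eqref{eq:spaceform} says that the metric $|c|\,\|\cdot\|^2$ on $\delta^*\mathcal O(-1)$ is flat. A unit parallel section is a holomorphic map
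\begin{equation}\label{eq:lift}
 Z:\tilde M\to\C^{n+1},\qquad[Z]=\delta,\qquad\|Z\|^2=1/|c|,\qquad h=\|Z\|^2g.
\end{equation}
Writing $Z=\psi\cdot(1,z)$ locally gives \eqref{eq:local}. Conversely, for a metric \eqref{eq:local}, the conformal change formula gives $R^h=cP$, so $B_h=c$.
\end{proof}

\subsection{Complete metrics}
\begin{proof}[Proof of Theorem~\ref{thm:nonzero}, complete case]
Fix $x_0\in\tilde M$ and a projective line through $\delta(x_0)$. Let $\Sigma$ be the component of its preimage that contains $x_0$. This is a closed smooth curve, so $h|_\Sigma$ is complete.

Suppose first that $\eps=-1$. We use a continuation argument familiar from minimal surface theory \cite{Osserman}. Arrange that $\delta(x_0)=0$. Then $h|_\Sigma=|\psi\,dz|^2/(1-|z|^2)$, where $z$ is a local biholomorphism into the unit disc. On the universal cover of $\Sigma$, the function $\zeta=\int_{x_0}\psi\,dz$ is a local biholomorphism. Let $\{|\zeta|<\rho\}$ be the largest disc to which its inverse at $x_0$ extends. On this disc $z$ is bounded and nonconstant. So $\rho<\infty$, and $|z|\le|\zeta|/\rho$ by the Schwarz lemma. The image of each radius has finite length, because $\int_0^\rho(1-t^2/\rho^2)^{-1/2}dt<\infty$. By completeness it has an endpoint, near which $\zeta$ is invertible. The inverse thus extends across every boundary point, contrary to the choice of $\rho$.

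Hence $\eps=1$. On $\Sigma$, the map $Z$ takes values in a two-plane, and in unitary coordinates on that plane
\[
 h|_\Sigma=|Z_0\,dZ_1-Z_1\,dZ_0|^2/\|Z\|^2.
\]
The Gauss curvature form is $\ii\partial\bp\log\|Z\|^2>0$. It is the pullback under $\delta$ of an area form on $\mathbb{CP}^1$ of total mass $2\pi$. The curve $\Sigma$ is noncompact, since $Z$ is nonconstant. A complete noncompact surface of positive curvature is conformally $\C$ and has total curvature at most $2\pi$ (Cohn-Vossen, Blanc--Fiala; see \cite{Huber}). So $\delta|_\Sigma$ is a meromorphic function of finite spherical area, hence rational, and its degree is one.

Choose the unitary coordinates so that the omitted value is $[0:1]$. Then $z=Z_1/Z_0$ is a global coordinate on $\Sigma$, and $h|_\Sigma=|Z_0\,dz|^2/(1+|z|^2)$. The larger flat metric $|Z_0\,dz|^2$ is also complete. Thus $\int Z_0\,dz$ is an automorphism of $\C$, and $Z_0$ is constant. In other words, $Z(\Sigma)$ is an affine line.

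The curves $\Sigma$ cover a neighborhood of $x_0$. By analytic continuation, $Z$ maps $\tilde M$ into its affine tangent hyperplane at $x_0$. This hyperplane misses the origin, since $[Z]$ is an immersion. After a unitary transformation, $Z=\sqrt\lambda\,(1,z)$ with $\lambda>0$ constant. Then $z:\tilde M\to(\C^n,\lambda h_1)$ is a local isometry from a complete manifold, hence an isometry. Deck transformations preserve $c=\lambda^{-1}(1+|z|^2)^{-1}$, so they fix the origin and are trivial.
\end{proof}

\section{Vanishing real bisectional curvature}\label{sec:zero}

In this section $B_h\equiv0$. Thus $R=A+A^*$, and Lemma~\ref{lem:conseq} holds with $\eps=0$.

\subsection{The curvature at a point}
\begin{proposition}\label{prop:blocks}
At each point there are mutually orthogonal two-planes $F_1,\dots,F_m\subset V$, $m\ge0$, with the following properties. The endomorphism $\sigma$ vanishes on their orthogonal complement and restricts to a nonzero traceless endomorphism $\sigma_l$ of each $F_l$. Moreover, $A$ is the sum of the maps
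\[
 \sigma_l^-:S^2F_l\to\Lambda^2F_l,
\]
each extended by zero on the orthogonal complement of $S^2F_l$.
\end{proposition}
\begin{proof}
Identify $V\otimes V$ with matrices, so that $f^\pm\beta=\beta f^\tp\pm f\beta$. Put $\mathcal B=\im A$ and $H=\sigma r\ge0$.

\emph{Step 1: the map $A^*$.} The adjoint of \eqref{eq:II} is $r^+A=0$. Thus $r\beta=-\beta r^\tp$ for $\beta\in\mathcal B$, and $r\beta$ is symmetric. Write $\beta=AA^*\xi$ and apply \eqref{eq:III} to $A^*\xi$. Since $\sigma^-A^*\xi=\beta$ by \eqref{eq:I}, we get $2A^*\beta=r^-\beta+A^*\beta$. Using \eqref{eq:I} once more,
\begin{equation}\label{eq:Astar}
 A^*\beta=r^-\beta=-2r\beta,\qquad AA^*\beta=2(H\beta+\beta H^\tp)\qquad(\beta\in\mathcal B).
\end{equation}
Choose an orthonormal basis $\beta_1,\dots,\beta_m$ of $\mathcal B$ with
\begin{equation}\label{eq:eigen}
 H\beta_l+\beta_lH^\tp=\lambda_l\beta_l,\qquad\lambda_l>0.
\end{equation}
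In this proof, sums over the basis are always written out. Put $N_l=2\beta_l\beta_l^*$ and $N=\sum_lN_l$. We have $(A^*)_{ij}^{ab}=-2\sum_l\overline{\beta_l^{ij}}(r\beta_l)^{ab}$, and a contraction gives $r=rN$. So $N$ is the identity on $\im\sigma$ and preserves $\ker r$.

\emph{Step 2: $N$ is the projection onto $W=\im\sigma+\im r$.} By \eqref{eq:eigen}, $(\lambda_l-H)N_l=2\beta_lH^\tp\beta_l^*\ge0$. Hence $N_l$ commutes with $H$, and $\lambda_l^{-1}N_l\le H^{-1}N_l$ on $\im\sigma$. Let $x\in\ker r$. Then $H^\tp\beta_l^*x=\lambda_l\beta_l^*x$. Since $\beta_l^*\sigma=-\bar r\beta_l^*$ and $\bar r^*\bar r=H^\tp$, it follows that $|\beta_l^*\sigma x|^2=\lambda_l|\beta_l^*x|^2$. Therefore
\[
 \inner{Nx}x=\sum_l\lambda_l^{-1}\inner{N_l\sigma x}{\sigma x}\le\inner{H^{-1}\sigma x}{\sigma x}.
\]
The right side is the squared length of the projection of $x$ onto $\im r$. Thus $N\le1$, and $N=0$ on $W^\perp$. Next, since $r^+\beta_l=0$,
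\[
 \sum_l|\sigma^+\beta_l|^2=\sum_l\inner{[r,\sigma]^+\beta_l}{\beta_l}=\tr(r\sigma N)-\tr(\sigma r)\le0.
\]
So $N$ is the identity on $\im r$ as well, and $\sigma\beta_l=-\beta_l\sigma^\tp$. In particular, $r$ and $\sigma$ commute with all products $\beta_k\beta_l^*$.

\emph{Step 3: a commutation relation.} The complex conjugate of \eqref{eq:cyc} says that
\[
 \sum_j\beta_j\wedge\bigl((r\beta_l)(r\beta_j)^*v\bigr)=0
\]
for all $l$ and $v\in V$. Here $(r\beta_l)(r\beta_j)^*=\beta_l\beta_j^*r\sigma$. Fix $l$ and $y\in\im r$, and put $x_j=\beta_l\beta_j^*y$. Then the cyclic sum of the tensor $\sum_j\beta_j\otimes x_j$ vanishes. Pairing this cyclic sum with the tensor itself gives
\[
 \sum_j|x_j|^2=2\Rea\sum_{j,k}\inner{\beta_k^*x_j}{\beta_j^*x_k}.
\]
Since $N\le1$, the left side is at least $2\sum_{j,k}|\beta_k^*x_j|^2$. Hence $\beta_k^*x_j=\beta_j^*x_k$. That is, the matrix $K=\beta_k^*\beta_l\beta_j^*-\beta_j^*\beta_l\beta_k^*$ satisfies $Kr=0$. Then also $K\sigma r=-\sigma^\tp Kr=0$, so $K$ vanishes on $\im\sigma$. It vanishes on $W^\perp$ by Step 2. Thus
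\begin{equation}\label{eq:triple}
 \beta_k^*\beta_l\beta_j^*=\beta_j^*\beta_l\beta_k^*,\qquad
 \beta_j\beta_l^*\beta_k=\beta_k\beta_l^*\beta_j.
\end{equation}

\emph{Step 4: the planes.} By \eqref{eq:triple}, the matrices $\beta_k\beta_l^*$ commute with one another. If $m>0$, take a common unit eigenvector in $W$, with eigenvalues $\mu_{kl}$. The matrix $(\mu_{kl})$ is positive semidefinite with trace $1/2$, and it has rank one by \eqref{eq:triple}. A unitary change of the basis of $\mathcal B$ preserves $N$ and \eqref{eq:triple}, so we may assume $\mu_{11}=1/2$. The nonzero singular values of a skew matrix occur in pairs, and $|\beta_1|=1$. Hence $\beta_1$ spans $\Lambda^2F_1$ for a two-plane $F_1$, and $N_1$ is the projection onto $F_1$. As $N\le1$, the other $\beta_l$ lie in $\Lambda^2F_1^\perp$. By induction, $\mathcal B=\bigoplus_l\Lambda^2F_l$ and $W=\bigoplus_lF_l$.

The map $\sigma$ commutes with each $N_l$, so it preserves $F_l$. Its restriction is traceless because $\sigma^+\beta_l=0$. The remaining assertions follow from \eqref{eq:Astar}.
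\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
The splitting is Proposition~\ref{prop:blocks}. The trace of \eqref{eq:I} is $|A|^2=2|\sigma|^2$, so $|R|^2=4|\sigma|^2$. By \eqref{eq:Bianchi},
\begin{equation}\label{eq:dbarT}
 \nabla^aT_{ij}^b=-2(A^*)_{ij}^{ab},\qquad\nabla^a\eta_j=-2r_j^a.
\end{equation}
Hence $|R|=|\bp\eta|$, which vanishes if $h$ is balanced. Since $\tr r=0$, we also have $\partial\bar\eta\wedge\omega^{n-1}=0$. For a real function $f$ with compact support, Stokes' theorem for $f^2\bar\eta\wedge\omega^{n-1}$ and the Cauchy--Schwarz inequality then give
\[
 \int_Mf^2|\eta|^2\omega^n\le4\int_M|\partial f|^2\omega^n.
\]
On a complete manifold with at most quadratic volume growth, logarithmic cutoff functions make the right side tend to zero. So $\eta=0$.
\end{proof}

We call the planes $F_l$ the \emph{blocks}. They are unique, since the lines $\Lambda^2F_l$ contain all decomposable elements of $\im A$.

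\begin{lemma}\label{lem:smooth}
The blocks at a point $x_0$ extend to smooth fields of blocks near $x_0$. On any other block at a nearby point $x$, the norm of $\sigma$ tends to zero as $x\to x_0$.
\end{lemma}
\begin{proof}
The endomorphism $\sigma r+r\sigma$ acts on $F_l$ as the scalar $|\sigma_l|^2$. Its eigenvalues that stay away from zero near $x_0$ define a smooth subbundle $W'$ of rank $2m$, which is a sum of $m$ blocks at each point. So $A(S^2W')$ is a smooth bundle of rank $m$. Choose a smooth section $\beta$ of it such that $\beta\beta^*$ has $m$ distinct nonzero eigenvalues at $x_0$. Near $x_0$, the blocks in $W'$ are the corresponding eigenspaces.
\end{proof}

For a smooth block $F$, we use unitary frames with $e_1,e_2\in F$, and Greek indices refer to $F^\perp$. Put
\[
 Q_{jk}=A_{jk}^{12},\qquad \gamma(v,w)=v^1w^2-v^2w^1.
\]
The symmetric form $Q$ vanishes if one argument lies in $F^\perp$. On $F$ it has the same kernel and singular values as $\sigma|_F$. For $a,b\le2$ we have $(A^*)_{jk}^{ab}=\gamma_{jk}\overline{Q_{ab}}$.

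\subsection{The nullity foliation}
We record three consequences of $\D A=\D A^*=0$. First, the cyclic sum of $\D A=0$ is
\begin{equation}\label{eq:cycT}
 A(T(u,v),w)+A(T(v,w),u)+A(T(w,u),v)=0.
\end{equation}
Second, $A^*$ is skew in its arguments, so $\D A^*=0$ can be solved as in the Koszul formula (compare \cite[Lemma 4.2]{WZ}). For $u,v,w\in V$,
\begin{equation}\label{eq:Koszul}
 -2(\nabla_uA^*)(v,w)=A^*(T(u,v),w)+A^*(v,T(u,w))-A^*(T(v,w),u).
\end{equation}
Third, the conjugate of \eqref{eq:Koszul} shows that
\begin{equation}\label{eq:hol}
 A(v,w)=0\quad\Longrightarrow\quad(\nabla^aA)(v,w)=0.
\end{equation}

Let $\mathcal N=\ker\sigma=\{v:A(v,\cdot)=0\}$. The next lemma follows the classical use of nullity foliations; see \cite{Abe}. For complete Chern-flat metrics with torsion of sublinear growth, see Miao--Wu--Yang \cite{MWY}.

\begin{lemma}\label{lem:null}
Suppose that $h$ is complete and satisfies \eqref{eq:growth}. On any open set where $\sigma$ has constant rank, $\mathcal N$ is a holomorphic subbundle and $\nabla_vT=0$ for all $v\in\mathcal N$.
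\end{lemma}
\begin{proof}
The subbundle $\mathcal N$ is holomorphic by \eqref{eq:hol}. Let $v,w$ be sections of $\mathcal N$, and let $u\in V$. From $\D A=0$,
\[
 A(u,\nabla_vw)=-(\nabla_vA)(u,w)=-(\nabla_uA)(v,w)=0.
\]
Also $T(v,w)\in\mathcal N$ by \eqref{eq:cycT}. So $\mathcal N$ is tangent to a foliation by complex submanifolds which are totally geodesic for $\nabla$. Moreover, $R(v,\bar w)=0$, and $\nabla_{\bar w}T=0$ by \eqref{eq:dbarT}. A vector $v\in\mathcal N_x$ therefore extends to a local parallel field on its leaf. Consequently the map
\[
 f:\C\to M,\qquad f(\zeta)=\exp^\nabla_x(\zeta v+\bar\zeta\bar v),
\]
is holomorphic and satisfies $\sigma f'=0$ near $\zeta=0$. It is defined on all of $\C$, because $\nabla$ is a metric connection and $h$ is complete.

The metric satisfies $R_{ip}^{ap}+R_{pi}^{pa}=0$. This is a determined quasilinear system with analytic coefficients. Its symbol $k\mapsto|\xi|^2k+(\tr k)\,\xi\otimes\bar\xi$ is invertible for $\xi\ne0$. Smooth solutions of analytic elliptic systems are analytic \cite{Morrey}, so $h$ and $f$ are real analytic. Hence $f$ is holomorphic and $\sigma f'=0$ on all of $\C$.

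It follows that $f^*V$ is flat, and that the components of $T$ in a parallel unitary frame along $f$ are entire functions. Since $d(x,f(\zeta))\lesssim|\zeta||v|$, condition \eqref{eq:growth} and Cauchy's estimate show that they are constant.
\end{proof}

\begin{lemma}\label{lem:nondeg}
Suppose that $h$ is complete and satisfies \eqref{eq:growth}. Then $F^\perp$ is a holomorphic subbundle for every smooth block $F$.
\end{lemma}
\begin{proof}
Differentiate $A(e_j,e_\mu)=0$, $j\le2$, and use \eqref{eq:hol}. This gives $Q(e_j,\nabla^ae_\mu)=0$. So $F^\perp$ is holomorphic where $Q$ has rank two. By continuity, it suffices to show that $Q$ cannot have rank one on an open set.

Suppose that it does. Shrink the set so that $\sigma$ has constant rank, and choose the frame with $e_1\in\ker Q$. Then $Q_{22}$ is the only nonzero component of $Q$, and $e_1\in\mathcal N\subset e_2^\perp$. Differentiating $A(e_2,w)=0$ for $w\perp e_2$ shows, as above, that $e_2^\perp$ is a holomorphic subbundle.

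Let $v$ be a holomorphic section of $\mathcal N$. Apply $\nabla_{\bar e_2}$ to the equation $\nabla_vT=0$. By \eqref{eq:Bianchi} and \eqref{eq:dbarT},
\[
 -2(\nabla_vA^*)_{jk}^{2b}=\bigl(R(v,\bar e_2)\cdot T\bigr)_{jk}^b.
\]
The endomorphism $R(v,\bar e_2)$ is a multiple of the projection onto $\C e_2$. Hence the right side vanishes when we evaluate it on $(v,e_2)$ and take $b=2$. By \eqref{eq:Koszul}, the left side is then $2\overline{Q_{22}}\,v^1\inner{T(v,e_2)}{e_2}$. The linear form $v\mapsto v^1$ is nonzero on $\mathcal N$, so $T(v,e_2)\perp e_2$ for every $v\in\mathcal N$. For $w\perp e_2$, equation \eqref{eq:cycT} gives $Q(T(v,w),e_2)=0$.

Thus $T(v,\cdot)$ takes values in the holomorphic subbundle $e_2^\perp$ for all $v\in\mathcal N$. Since $\mathcal N$ is holomorphic, the same is true of $(\nabla_{\bar e_2}T)(v,\cdot)$. But $\nabla_{\bar e_2}T_{12}^2=-2\overline{Q_{22}}\ne0$ by \eqref{eq:dbarT}, a contradiction.
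\end{proof}

\subsection{Bochner inequalities for a block}
Let $F$ be a smooth block with $F^\perp$ holomorphic. We identify $F$ with the holomorphic quotient $V/F^\perp$ and give it its Chern connection. In this subsection and the next, $\sigma$ and $r$ denote the restrictions to $F$, extended by zero. Write $\sigma=\sigma'+\ii\sigma''$ with $\sigma',\sigma''$ Hermitian.

Let $\pi:V\to F$ be the projection, and put $\tau=\pi T$. We regard $Q$ as a section of $S^2V^*\otimes\Lambda^2F$. The second fundamental form of $F^\perp$ is $C_\mu v=\pi\nabla_ve_\mu$ for $v\in V$, and we set $\mathcal C_i^a=\inner{C_\mu e_i}{C_\mu e_a}$. Define a $(1,0)$-form $\chi$ by
\[
 -2\chi(v)=\gamma(T(v,e_1),e_2)+\gamma(e_1,T(v,e_2))-\gamma(T(e_1,e_2),v).
\]
Call a pair of indices $(i,a)$ \emph{unmixed} if $e_i,e_a$ both lie in $F$ or both lie in $F^\perp$.

\begin{lemma}\label{lem:structure}
The maps $C_\mu$ vanish on $F^\perp$. For $v\in F$,
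\begin{equation}\label{eq:tau}
 \tau(e_1,e_2)=\chi_2e_1-\chi_1e_2,\qquad
 \tau(e_\mu,v)=-C_\mu v-\chi_\mu v,\qquad\tau(F^\perp,F^\perp)=0.
\end{equation}
Moreover $\nabla^aQ=\bar\chi_aQ$, and for unmixed $(i,a)$,
\begin{equation}\label{eq:dchi}
 \nabla^a\chi_i=-2r_i^a+\mathcal C_i^a,\qquad|\nabla_i\nabla^a\tau|\lesssim|\sigma||\tau|.
\end{equation}
\end{lemma}
\begin{proof}
Take the $S^2F$-component of \eqref{eq:Koszul}. For $v,w\in F^\perp$ it gives $\gamma(T(v,w),u)=0$, so $\tau(F^\perp,F^\perp)=0$. For $v=e_\mu$ and $w\in F$ it gives
\[
 2\gamma(C_\mu u,w)=-\gamma(T(e_\mu,u),w)-\gamma(T(e_\mu,w),u).
\]
Hence $C_\mu$ vanishes on $F^\perp$, and on $F$ it is minus the traceless part of $\tau(e_\mu,\cdot)$. The definition of $\chi$ now yields \eqref{eq:tau}. For $(v,w)=(e_1,e_2)$, the conjugate equation is $\nabla^aQ=\bar\chi_aQ$ on $F\times F$. Both sides vanish if an argument lies in the holomorphic subbundle $F^\perp$.

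In the directions of $F^\perp$, the splitting $F\oplus F^\perp$ is parallel and $\nabla^\mu\tau=0$. So $\nabla^\mu\chi=0$. Now let $i,a\le2$. Choose the frame so that $\nabla^ae_j=-\overline{(C_\mu)_a^j}\,e_\mu$ for $j\le2$ at the given point. Differentiating $\chi_i=\sum_{j\le2}\tau_{ji}^j$ and using \eqref{eq:dbarT} and \eqref{eq:tau}, we get
\[
 \nabla^a\chi_i-\overline{(C_\mu)_a^i}\,\chi_\mu
 =-2r_i^a+\overline{(C_\mu)_a^j}\bigl((C_\mu)_i^j+\chi_\mu\delta_i^j\bigr)
 -2\overline{(C_\mu)_a^i}\,\chi_\mu .
\]
This is the first part of \eqref{eq:dchi}. Finally, $\nabla_i\pi$ vanishes on $F$, and $\nabla_\mu\pi=0$. So for unmixed $(i,a)$ and $b\le2$ we have $\nabla_i\nabla^a\tau^b=-2\nabla_i(A^*)^{ab}$. The bound follows from \eqref{eq:Koszul}.
\end{proof}

Let $\Lambda>0$ be a constant with $|R|\le\Lambda$. We attach to $F$ the functions
\[
 s=|\sigma|=|Q|,\qquad u=\log s^2,\qquad \nu=\frac{|\det\sigma|}{s^2},\qquad
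 z=\nu^2|\tau|^2,\qquad y=\log\Bigl(1+\frac z\Lambda\Bigr),
\]
where the determinant is taken on $F$. Note that $u$, $z$, $y$ are smooth, $s\le\Lambda$ and $\nu\le1/2$. We use the operator
\[
 \Lop f=\Bigl(1-\frac{\sigma'}{2s}\Bigr)_a^i\,\nabla^a\nabla_if.
\]
Its coefficient matrix lies between $1/2$ and $3/2$, and it involves only unmixed pairs. Write $\nabla_iQ=\alpha_iQ+Q_i^\perp$ with $Q_i^\perp\perp Q$, and put
\[
 G=s^{-2}\sum_i|Q_i^\perp|^2+|C|^2.
\]

\begin{lemma}\label{lem:Bochner}
With this notation,
\begin{align}
 \Lop u&\ge\tfrac12G+2|\sigma'|^2/s,\label{eq:Lu}\\
 \Lop y&\ge4\nu^2s^2e^{-2y}/\Lambda-O(G+ze^{-y}),\label{eq:Ly}\\
 z&\lesssim G+|\partial u|^2.\label{eq:z}
\end{align}
\end{lemma}
\begin{proof}
Since $\nabla^aQ=\bar\chi_aQ$, we have $\partial u=\alpha+\chi$ and
\[
 \nabla^a\nabla_iu=s^{-2}\inner{Q_i^\perp}{Q_a^\perp}+\nabla^a\chi_i+\overline{\nabla^i\chi_a}
 -s^{-2}\inner{\Theta_i^aQ}Q,
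\]
where $\Theta$ is the curvature of $S^2V^*\otimes\Lambda^2F$. Let $R_i^a=R(e_i,\bar e_a)$. Contraction identifies $Q$ with $\sigma$. The curvature formula for a quotient bundle therefore gives
\[
 \inner{\Theta_i^aQ}Q=s^2\mathcal C_i^a+\inner{[R_i^a,\sigma]}\sigma
 =s^2\mathcal C_i^a+\tr\bigl(R_i^a[\sigma,r]\bigr).
\]
By Proposition~\ref{prop:blocks}, $R=(\sigma')^-+\ii(\sigma'')^-P$ on $F\otimes F$. Also $[\sigma,r]=-2\ii[\sigma',\sigma'']$. So the last trace equals $2[[\sigma',\sigma''],\sigma'']_i^a$. For unmixed pairs we obtain
\begin{equation}\label{eq:Hess}
 \nabla^a\nabla_iu=s^{-2}\inner{Q_i^\perp}{Q_a^\perp}+\mathcal C_i^a
 -\bigl(4\sigma'+2s^{-2}[[\sigma',\sigma''],\sigma'']\bigr)_i^a.
\end{equation}
The first two terms form a semipositive matrix of trace $G$. The last term is traceless, and $\tr(\sigma'[[\sigma',\sigma''],\sigma''])=|[\sigma',\sigma'']|^2\ge0$. This proves \eqref{eq:Lu}.

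At a zero of $\nu$, the function $y$ has a minimum and \eqref{eq:Ly} is clear. Elsewhere put $\psi=\log\nu^2=\log|\det\sigma|^2-2u$. We have $\bp\det\sigma=2\bar\chi\det\sigma$. Together with \eqref{eq:dchi} and \eqref{eq:Hess}, this gives $|\Lop\psi|\lesssim G+\Lambda$. It also gives $\partial\psi=\partial\log\det\sigma-2\alpha$, which involves only the $Q_i^\perp$. Since $|\sigma^{-1}|=1/(\nu s)$, we get $\nu|\partial\psi|\lesssim\sqrt G$.

Now $z$ is the squared norm of $\tau$ for the metric on $\Lambda^2V^*\otimes F$ multiplied by $e^\psi$. The $(1,0)$-part of the corresponding Chern connection is $\tilde\nabla_i=\nabla_i+\psi_i$. Let $a_0$ and $b_0$ be the norms of $(\nu\tilde\nabla_i\tau)_i$ and $(\nu\nabla^i\tau)_i$, the derivative index being contracted with the coefficients of $\Lop$. By \eqref{eq:dbarT}, $\sum_i|\nabla^i\tau|^2=8s^2$, so $4\nu^2s^2\le b_0^2\lesssim\Lambda^2$. In the Bochner formula for $z$, the curvature term is $O(z(\Lambda+G))$. The terms $\nu^2\inner{\tilde\nabla_i\nabla^a\tau}\tau$ are $O(\Lambda z+\Lambda\sqrt{Gz})$ by \eqref{eq:dchi}. Hence
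\[
 \Lop z\ge a_0^2+b_0^2-O\bigl(z(\Lambda+G)+\Lambda\sqrt{Gz}\bigr),\qquad
 |\partial z|_{\Lop}\le\sqrt z\,(a_0+b_0).
\]
Since $\Lambda+z=\Lambda e^y$, it follows that
\[
 \Lop y\ge\frac{\Lambda(a_0^2+b_0^2)-2za_0b_0}{(\Lambda+z)^2}-O(G+ze^{-y}).
\]
As $\Lambda a_0^2-2za_0b_0\ge-z^2b_0^2/\Lambda\ge-O(\Lambda z^2)$, this proves \eqref{eq:Ly}.

For \eqref{eq:z}, we use $\D A=0$ in the form
\[
 \nabla_iQ_{jk}-\nabla_jQ_{ik}+Q(\tau(e_i,e_j),e_k)=0\qquad(k\le2).
\]
Take $i=\mu$ and $j\le2$. We have $\nabla_jQ_{\mu k}=-Q(C_\mu e_j,e_k)$, so \eqref{eq:tau} gives $\alpha_\mu=\chi_\mu$. Thus $2\chi_\mu=\partial_\mu u$. For $(i,j)=(1,2)$ we get
\[
 \bigl|Q\bigl((\alpha_1-\chi_1)e_2-(\alpha_2-\chi_2)e_1,\cdot\bigr)\bigr|\lesssim s\sqrt G.
\]
The smaller singular value of $Q|_F$ is at least $\nu s$, and $\alpha-\chi=\partial u-2\chi$. Hence $\nu|\chi|\lesssim\sqrt G+|\partial u|$. By \eqref{eq:tau}, this proves \eqref{eq:z}.
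\end{proof}

Inequality \eqref{eq:Lu} gains a multiple of $s$ unless $\sigma$ is nearly skew-Hermitian. In that case $\nu$ is close to $1/2$, and \eqref{eq:Ly} provides the gain. The next lemma combines the two.

\begin{lemma}\label{lem:Phi}
There is $\kappa=\kappa(n)\in(0,1/4]$ such that $\Phi=u+\kappa(y+e^{-y/2})$ satisfies
\begin{equation}\label{eq:Phi}
 \Lop\Phi+|\partial\Phi|^2\gtrsim\frac{|\sigma'|^2}s+\frac{\nu^2s^2e^{-2y}}\Lambda+ze^{-y/2}.
\end{equation}
\end{lemma}
\begin{proof}
For $y\ge0$, the function $y+e^{-y/2}$ has first derivative in $[1/2,1]$ and second derivative $e^{-y/2}/4$. So \eqref{eq:Lu} and \eqref{eq:Ly} give
\[
 \Lop\Phi\ge\frac G2+\frac{2|\sigma'|^2}s+\frac{2\kappa\nu^2s^2e^{-2y}}\Lambda
 +\frac\kappa8e^{-y/2}|\partial y|^2-\kappa\,O(G+ze^{-y/2}).
\]
Since $|\partial u|\le|\partial\Phi|+\kappa|\partial y|$, inequality \eqref{eq:z} gives
\[
 ze^{-y/2}\lesssim G+|\partial\Phi|^2+\kappa^2e^{-y/2}|\partial y|^2.
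\]
The constants here do not depend on $\kappa$. For small $\kappa$, the second inequality absorbs the error term in the first. Using it once more yields \eqref{eq:Phi}.
\end{proof}

\subsection{An interior curvature estimate}
We need a local form of the comparison theorem for the distance function (compare \cite[Theorem 4.2]{Tosatti}), in the barrier sense of Calabi \cite{Calabi}.

\begin{lemma}\label{lem:barrier}
Let $h$ be complete, with $|T|\le t$ and $|R|\le\Lambda$ on $B(o,\rho)$. Suppose that $\rho/2\le d(o,x)<\rho$. Then there is a smooth function $\tilde d\ge d(o,\cdot)$ near $x$, with equality at $x$, such that at $x$
\[
 |\partial\tilde d|\lesssim1,\qquad
 \ii\partial\bp\tilde d\lesssim\bigl(\rho^{-1}+t+\sqrt\Lambda\bigr)\omega.
\]
\end{lemma}
\begin{proof}
Let $\ell=\min\{\rho/4,(t^2+\Lambda)^{-1/2}\}$. Let $p:[0,\ell]\to M$ be the final segment of a unit speed minimizing geodesic from $o$ to $x$. Extend $v\in V_x$ to a Chern-parallel field along $p$, and set $J(\theta)=(\theta/\ell)v$. Define $\tilde d(\exp_x^\nabla(v+\bar v))$ to be $d(o,x)-\ell$ plus the length of the curve $\exp^\nabla_{p(\theta)}(J+\bar J)$. This is a smooth upper support function, and its gradient at $x$ is $p'(\ell)$.

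Let $|v|=1$ and $f(\theta,\zeta)=\exp^\nabla_{p(\theta)}(\zeta J+\bar\zeta\bar J)$. The torsion has no $(1,1)$-part, so $\nabla_{\bar\zeta}f_\zeta=0$ at $\zeta=0$. Hence the complex Hessian of $\tilde d$ in the direction $v$ is $\partial_\zeta\partial_{\bar\zeta}\int_0^\ell|f_\theta|\,d\theta$. At $\zeta=0$ we also have
\[
 \nabla_\zeta f_\theta=\nabla_\theta J+T(J,p'),\qquad
 \nabla_{\bar\zeta}\nabla_\zeta f_\theta=R(\bar J,p')J+(\nabla_{\bar J}T)(J,p').
\]
By \eqref{eq:Bianchi}, $\partial_\zeta\partial_{\bar\zeta}|f_\theta|^2\lesssim\ell^{-2}+t^2+\Lambda$. The same upper bound holds for $|f_\theta|$, since the square root is concave. Integration over $[0,\ell]$ finishes the proof.
\end{proof}

\begin{proposition}\label{prop:estimate}
Let $h$ be complete with $B_h\equiv0$, and suppose that $F^\perp$ is holomorphic for every smooth block $F$. If $|T|\le t$ on $B(o,\rho)$, then
\[
 |R|(o)\lesssim\rho^{-2}+t\rho^{-1}.
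\]
\end{proposition}
\begin{proof}
We localize the maximum principle in the manner of Cheng--Yau \cite{CY}. Assume $R(o)\ne0$. Let $(\rho-d(o,\cdot))^2|R|$ attain its maximum over $B(o,\rho)$ at $o_1$. Put $\rho_1=(\rho-d(o,o_1))/2$ and $\Lambda=4|R|(o_1)$. Then $|R|\le\Lambda$ on $B(o_1,\rho_1)$, and $\rho^2|R|(o)\le\rho_1^2\Lambda$. It suffices to prove that
\begin{equation}\label{eq:goal}
 \Lambda\lesssim\mathcal E:=\rho_1^{-2}+\rho_1^{-1}\bigl(t+\sqrt\Lambda\bigr),
\end{equation}
for this implies $\rho_1^2\Lambda\lesssim1+t\rho_1\le1+t\rho$. We may assume $\mathcal E\le\Lambda$.

Fix a smooth nonincreasing function $\vartheta_0$ equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Let $\vartheta=\vartheta_0(d(o_1,\cdot)/\rho_1)$. Consider $\vartheta^2e^\Phi$ as a function of pairs $(x,F)$, where $x\in B(o_1,\rho_1)$ and $F$ is a block at $x$. Since $y$ is bounded, $s$ and $\vartheta$ stay away from zero along a maximizing sequence. By Lemma~\ref{lem:smooth}, the supremum is attained at a pair $(x_0,F)$, and $F$ extends smoothly near $x_0$. Some block at $o_1$ has $s\gtrsim\Lambda$. Therefore, at $(x_0,F)$,
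\begin{equation}\label{eq:max}
 \vartheta^2s^2e^{\kappa y}\gtrsim\Lambda^2.
\end{equation}

If $d(o_1,x_0)<\rho_1/2$, then $\vartheta$ is constant near $x_0$. Otherwise, replace the distance in $\vartheta$ by the function of Lemma~\ref{lem:barrier}. In both cases $\Phi+2\log\vartheta$ is smooth and has a local maximum at $x_0$. Thus $\Lop\Phi+|\partial\Phi|^2\lesssim\vartheta^{-2}\mathcal E$ there. Since $z=\Lambda(e^y-1)$, Lemma~\ref{lem:Phi} gives
\begin{equation}\label{eq:atmax}
 \frac{|\sigma'|^2}s+\frac{\nu^2s^2e^{-2y}}\Lambda+\Lambda\bigl(e^{y/2}-e^{-y/2}\bigr)
 \lesssim\vartheta^{-2}\mathcal E.
\end{equation}
As $\mathcal E\le\Lambda$, the third term shows that $e^y\lesssim\vartheta^{-4}$. Inserting this in \eqref{eq:max} and using $\kappa\le1/4$, we get $\vartheta s^2\gtrsim\Lambda^2$. But $\vartheta\le1$ and $s\le\Lambda$. Hence $\vartheta\gtrsim1$, $s\gtrsim\Lambda$ and $y\lesssim1$. Now \eqref{eq:atmax} gives
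\[
 \Lambda\bigl(|\sigma'|^2/s^2+\nu^2\bigr)\lesssim\mathcal E.
\]
The factor in parentheses is a continuous function on the unit sphere of traceless $2\times2$ matrices. It is positive, because $\sigma'=0$ implies $\nu=1/2$. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $c\not\equiv0$, then Theorem~\ref{thm:nonzero} gives (2). Let $c\equiv0$. By Lemma~\ref{lem:nondeg}, Proposition~\ref{prop:estimate} applies at every point $o$. Letting $\rho\to\infty$ along a sequence realizing \eqref{eq:growth}, we obtain $R\equiv0$. Then $\mathcal N=V$, so Lemma~\ref{lem:null} and \eqref{eq:dbarT} give $\nabla T\equiv0$. A parallel unitary frame on the universal cover consists of complete holomorphic vector fields with constant structure coefficients. It is therefore a left-invariant frame for a complex Lie group structure, as in Boothby's theorem \cite{Boothby}.
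\end{proof}

\begin{remark}\label{rem:sharp}
We check the claims made after Theorem~\ref{thm:main}. Products with $\C^{n-2}$ extend the first two examples to every dimension.

(a) The warped product $|dz|^2+|e^{z^2}dw|^2$ on $\C^2$ is complete and Chern flat. Here $|T|$ is a constant multiple of $|z|$. So the torsion grows linearly and is not parallel.

(b) On $\C\times\{|w|<1\}$, take $h=(1-|w|^2)^2|dz|^2+(1+|z|^2)^2|dw|^2$. In the normalized coordinate frame, the only nonzero curvature components are
\[
 R_{2\bar21\bar1}=-R_{1\bar12\bar2}=\frac2{(1+|z|^2)^2(1-|w|^2)^2}.
\]
Thus $B_h\equiv0$ and $R\ne0$. On a relatively compact domain, this incomplete metric has bounded torsion.

(c) The metric $h_1$ is complete, since $h_1\ge|dz|^2/(1+|z|^2)$. It equals $(1+|z|^2)$ times a K\"ahler metric, and $|\partial\log(1+|z|^2)|_{h_1}\le1$. So its torsion is bounded.
\end{remark}

\begin{remark}
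Example (a) shows that \eqref{eq:growth} is needed for $\nabla T=0$. We do not know whether it is needed for $R=0$. By Theorems~\ref{thm:main} and~\ref{thm:zero}, a complete nonflat metric with $B_h\equiv0$ would have torsion of at least linear growth, and its volume growth could not be $O(\rho^2)$.
\end{remark}

\end{document}
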